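\documentclass[preprint,amsfonts,amssymb,amsmath]{revtex4}

\usepackage{times}

\begin{document}

\title{An exact linear reformulation of phase locking in the Kuramoto model, and its minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roberts introduced a linear system whose dominant mode is a locked state of the Kuramoto model, but only for an effective coupling dictated by the linear system itself. We construct a linear system for a coupling prescribed in advance, which may be Kuramoto's uniform coupling or any positive, possibly asymmetric, coupling of product form. Its coefficients are explicit and nothing is tuned. For any finite number $N$ of oscillators with any frequencies, we prove that 1) above the critical coupling the dominant eigenvalue and eigenvector give the order parameter and phases of the stable locked state, and 2) the critical point is exactly where this eigenvalue turns into a complex pair. The system has $2^N-2$ essential variables, and we show by computing a Galois group that no explicit reformulation can have fewer. We also obtain a series for the order parameter that converges precisely on the locked range, decide when Roberts's states are stable, and show that the correspondence does not extend to basins of attraction.
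\end{abstract}


\maketitle

\section{Introduction}
Oscillators with different natural frequencies can settle on a common rhythm when they are coupled strongly enough, and the Kuramoto model \cite{kuramoto} is the standard description of this transition. Its locked states are determined by a nonlinear self-consistency condition. Roberts \cite{roberts} proposed to replace that condition by an eigenvalue problem, using the linear system
\begin{equation}
\label{roberts}
\dot\psi_k=(i\omega_k-\gamma)\psi_k+\frac{\Omega}{N}\sum_{j\ne k}\psi_j .
\end{equation}
When one mode dominates, the arguments of the $\psi_k$ approach a locked state of a Kuramoto model with coupling $(\Omega/N)|\psi_j|/|\psi_k|$. This coupling is an output of the calculation, and it is uniform only in special cases. In general, eq.~(\ref{roberts}) gives neither the order parameter nor the critical point of the uniformly coupled model.

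Later work has sought to make the moduli equal. One can give each oscillator its own damping $\gamma_k$ \cite{conteville,elati}, but the required values, $\gamma_k=(\Omega/N)\sum_{j\ne k}\cos(\theta_j-\theta_k)$, depend on the locked phases being sought. The related complex-valued model of \cite{muller} can be reset to unit moduli at intervals, which gives an approximation \cite{budzinski,delabays}. Switched feedback gives exact agreement, but makes the system nonlinear \cite{giordano}. To our knowledge, no linear system with explicit coefficients has been shown to select the stable locked state of the uniform model, or to have its transition at the correct coupling, for general frequencies.

This paper supplies such a system. It covers all positive couplings of product form, a class that contains both Kuramoto's coupling and Roberts's effective one. The main step is to compare the real parts of all its eigenvalues, real or complex, at every coupling strength. The system is exponentially large, and we prove that this cannot be avoided.

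We first recall what is known about locked states. We then present the linear system, solve it, and determine the smallest possible dimension. Examples follow, including one that marks the limit of the correspondence.

\section{Kuramoto model}
We consider
\begin{equation}
\label{kuramoto}
\dot\theta_k=\omega_k+\sum_{j=1}^N K_{jk}\sin(\theta_j-\theta_k),\qquad K_{jk}=Kb_ja_k,
\end{equation}
with $K,a_k,b_k>0$ and $\sum_k b_k=1$. Uniform coupling is the case $a_k=1$, $b_k=1/N$. Write $\langle f\rangle=\sum_kb_kf_k$ and define the order parameter by $re^{i\phi}=\langle e^{i\theta}\rangle$. The facts in this section are known for uniform coupling \cite{aeyels,mirollo,verwoerd}, and the description of locked states is known for symmetric products \cite{coss}. We derive them in the form needed below.

Equation (\ref{kuramoto}) reads $\dot\theta_k=\omega_k-a_kKr\sin(\theta_k-\phi)$, so $\langle\dot\theta/a\rangle=\langle\omega/a\rangle$. A locked state, in which all phase differences are constant, therefore rotates at the frequency $\omega_r=\langle\omega/a\rangle/\langle1/a\rangle$. Put
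\begin{equation}
\nu_k=\frac{\omega_k-\omega_r}{a_k},\qquad m=\max_k\nu_k^2,\qquad s_k(\lambda)=\sqrt{\lambda-\nu_k^2},\qquad \Phi(\lambda)=K\langle s(\lambda)\rangle .
\end{equation}
Then $\langle\nu\rangle=0$. We assume $m>0$, leaving identical oscillators to the examples. The locking condition is $\nu_k=Kr\sin(\theta_k-\phi)$. In terms of $\lambda=(Kr)^2$ and $z_k=Kre^{i(\theta_k-\phi)}$, it gives $\lambda\ge m$ and
\begin{equation}
\label{locked}
z_k=i\nu_k+\sigma_ks_k(\lambda),\qquad \lambda=K\langle\sigma s(\lambda)\rangle,\qquad \sigma_k=\pm1 .
\end{equation}
Conversely, each solution with $\lambda\ge m$ gives the locked state $e^{i\theta_k}=z_k/\sqrt\lambda$. We identify states that differ by a common rotation.

Every locked state has $\lambda\le\Phi(\lambda)$. On $[m,\infty)$ the function $\Phi(\lambda)-\lambda$ is strictly concave, starts with infinite slope, and tends to $-\infty$. The critical coupling is thus
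\begin{equation}
\label{Kc}
K_c=\inf_{\lambda>m}\frac{\lambda}{\langle s(\lambda)\rangle}.
\end{equation}
For $K<K_c$ there is no locked state. For $K=K_c$ there is exactly one; it has all $\sigma_k=1$ and $\Phi'=1$. For $K>K_c$ the largest solution of $\lambda=\Phi(\lambda)$ has $\Phi'<1$, and no other solution has $\Phi'\le1$.

To decide stability, set $\phi=0$. The linearization of eq.~(\ref{kuramoto}) is symmetric in the inner product $\langle vv'/a\rangle$, with quadratic form $-KQ$, where
\begin{equation}
\label{Q}
Q(v)=r\langle v^2\cos\theta\rangle-\langle v\cos\theta\rangle^2-\langle v\sin\theta\rangle^2 .
\end{equation}
We call the state stable if $Q(v)>0$ for all nonconstant $v$. Taking $v$ supported on one oscillator shows that this requires every $\cos\theta_k>0$. Since $Q$ is unchanged when a constant is added to $v$, we may assume $\langle v\cos\theta\rangle=0$. The Cauchy--Schwarz inequality then gives
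\begin{equation}
\label{CS}
Q(v)\ge\left(r-\left\langle\frac{\sin^2\theta}{\cos\theta}\right\rangle\right)\langle v^2\cos\theta\rangle=2r\,[1-\Phi'(\lambda)]\,\langle v^2\cos\theta\rangle ,
\end{equation}
with equality for $v=\tan\theta$. Hence for $K>K_c$ there is exactly one stable locked state, given by the largest solution of $\lambda=\Phi(\lambda)$.

\section{Linear reformulation and solution}
We introduce one complex variable $\psi_S$ for each subset $S$ of $\{1,\dots,N\}$, and write $\psi_k$ for $\psi_{\{k\}}$. The linear model is
\begin{equation}
\label{model}
\dot\psi_S-K\sum_{k\in S}b_k\dot\psi_{S\setminus k}
=2iK\Big(\sum_{k\in S}b_k\nu_k\Big)\psi_S+K\sum_{k\notin S}b_k\psi_{S\cup k}.
\end{equation}
It has the form $(I-E)\dot\psi=B\psi$ with $E$ nilpotent. Thus $\dot\psi=H\psi$, where the entries of $H=(I-E)^{-1}B$ are polynomials in the $Kb_k$ and $\nu_k$. We call an eigenvalue dominant if no eigenvalue has a larger real part. Our main result consists of the following statements.

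\begin{enumerate}
\item[(a)] Every locked state gives an eigenvector $\psi_S=\prod_{k\in S}z_k$ of $H$, with eigenvalue $(Kr)^2$. Every real eigenvalue $\lambda\ge m$ arises in this way.

\item[(b)] For $K>K_c$ there is a single dominant eigenvalue $\lambda_*$. It is real and simple, and belongs to the stable locked state. For $K=K_c$ there is again a single dominant eigenvalue; it belongs to the unique locked state and has one Jordan block, of size two. For $K<K_c$ the dominant eigenvalues are one pair of simple, nonreal, complex conjugates.

\item[(c)] For $K\ge K_c$ and all initial data outside a hyperplane,
\begin{equation}
\label{limit}
\lim_{t\to\infty}\frac{\psi_k(t)}{\psi_\emptyset(t)}=Kre^{i(\theta_k-\phi)},\qquad r=\frac{\sqrt{\lambda_*}}{K},
\end{equation}
where $\theta$ is the locked state in (b). For $K<K_c$ and all initial data outside two hyperplanes, the phase differences of the $\psi_k$ do not all converge.

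\item[(d)] Two modes of $H$ are trivial, and removing them leaves a matrix of size $d=2^N-2$ with entries rational in the parameters. This size is minimal. For uniform coupling and $N\ge3$, no fixed finite sequence of arithmetic operations, radicals, complex conjugations and eigenvalue problems of size less than $d$ yields $r$ from $(K,\omega_1,\dots,\omega_N)$ on an open set of parameters with $K>K_c$.
\end{enumerate}

\emph{The spectrum.} Regard $\psi$ as an element of $(\mathbb C^2)^{\otimes N}$, where the two coordinates of the $k$th factor stand for $k\notin S$ and $k\in S$. Then
\begin{equation}
\label{pencil}
(I-E)(\lambda-H)=\lambda-K\sum_kb_kM_k(\lambda),\qquad
M_k(\lambda)=\begin{pmatrix}0&1\\ \lambda&2i\nu_k\end{pmatrix},
\end{equation}
with $M_k$ acting on the $k$th factor. The eigenvalues of $M_k$ are $z_k=i\nu_k\pm s_k(\lambda)$, with eigenvectors $(1,z_k)^T$. We put each $M_k$ in triangular form and use $\det(I-E)=1$ and $\langle\nu\rangle=0$ to obtain
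\begin{equation}
\label{P}
P(\lambda)\equiv\det(\lambda-H)=\prod_{\sigma\in\{\pm1\}^N}\big[\lambda-K\langle\sigma s(\lambda)\rangle\big].
\end{equation}
Any solution of eq.~(\ref{locked}), real or complex, gives the eigenvector $\bigotimes_k(1,z_k)^T$. This proves (a). The product in eq.~(\ref{P}) is even in each $s_k$, so $P$ has real coefficients.

The matrix $H$ is an instance of the multiplication matrices used to solve polynomial systems \cite{cox}. The product in eq.~(\ref{P}) was used by Coss {\it et al.}\ \cite{coss} to count equilibria, and its nonreal roots correspond to complex locked states of the kind studied in \cite{thumler}. What remains is to find out which root the linear dynamics selects.

\emph{The dominant eigenvalue.} We adapt a construction of Biane from free probability \cite{biane}. For $\lambda=x+iy$ with $y\ge0$, choose $s_k=p_k+iq_k$ with $p_k,q_k\ge0$. Then
\begin{equation}
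2p_kq_k=y,\qquad 2p_k^2=|\lambda-\nu_k^2|+x-\nu_k^2 .
\end{equation}
At fixed $x$, each $p_k$ increases strictly and without bound with $y$. Hence
\begin{equation}
T(\lambda)=K\Big\langle\frac1{2p}\Big\rangle\in(0,\infty]
\end{equation}
decreases strictly and continuously to zero. Wherever $T$ is finite, $\Im\Phi=yT$.

Let $Y(x)$ be the least $y\ge0$ at which $T\le1$, and put $\zeta(x)=x+iY(x)$. On this curve all $p_k$ are positive, and either $Y=0$ or $T=1$. In both cases $\Im\Phi(\zeta)=\Im\zeta$, so
\begin{equation}
h(x)=\zeta(x)-\Phi(\zeta(x))
\end{equation}
is real. For two distinct points $\zeta,\zeta'$ of the curve, the identity $s_k-s_k'=(\zeta-\zeta')/(s_k+s_k')$ gives
\begin{equation}
\left|\frac{\Phi(\zeta)-\Phi(\zeta')}{\zeta-\zeta'}\right|
\le K\Big\langle\frac1{|s+s'|}\Big\rangle
\le K\Big\langle\frac1{p+p'}\Big\rangle
\le\frac{T(\zeta)+T(\zeta')}{2}\le1 .
\end{equation}
Equality throughout would require $q_k=q_k'=0$ and $p_k=p_k'$, that is, $\zeta=\zeta'$. So the ratio is less than one. Its numerator and denominator have equal imaginary parts, and therefore
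\begin{equation}
|\Re\Phi(\zeta)-\Re\Phi(\zeta')|<|x-x'| .
\end{equation}
It follows that $h$ is continuous and strictly increasing. Also $h(0)=-K\langle p\rangle<0$, while for large $x$ we have $Y=0$ and $h\ge x-K\sqrt x>0$. Thus $h$ has exactly one zero $x_*$, and $\lambda_*=\zeta(x_*)$ is a root of the factor of $P$ with all $\sigma_k=1$.

Now let $\lambda=x+iy$ be any root of $P$ with $y\ge0$, so that $\lambda=K\langle\sigma s\rangle$ for some $\sigma$. If $y>0$, taking imaginary parts gives $y\le K\langle q\rangle=yT(\lambda)$. Hence $T(\lambda)\ge1$ and $y\le Y(x)$. The last inequality also holds if $y=0$. Taking real parts, we find
\begin{equation}
x\le K\langle p(x+iy)\rangle\le K\langle p(\zeta(x))\rangle=x-h(x).
\end{equation}
So $h(x)\le0$, which means $x\le x_*$. If $x=x_*$, the second inequality is an equality, which forces $y=Y(x_*)$. Therefore $\lambda_*$ and $\bar\lambda_*$ are the only dominant eigenvalues.

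If $\lambda_*$ is real, then $\lambda_*>m$ because all $p_k>0$, so it gives a locked state and $K\ge K_c$. Conversely, if $K\ge K_c$, the largest real solution of $\lambda=\Phi(\lambda)$ has $T=\Phi'\le1$. It lies on the curve and is a zero of $h$, so it equals $\lambda_*$.

To find the multiplicity, note that the $s_k$ are analytic near $\lambda_*$. Any factor of $P$ with some $\sigma_k=-1$ takes there the value $2K\sum_{\sigma_k=-1}b_ks_k$, which has positive real part. The multiplicity is therefore the order of the zero of $\lambda-\Phi(\lambda)$. For $K>K_c$ we have $\Phi'(\lambda_*)<1$. For $K<K_c$ all $q_k$ are positive, so $|\Phi'(\lambda_*)|<T(\lambda_*)=1$. In both cases $\lambda_*$ is simple. For $K=K_c$ we have $\Phi'=1$ and $\Phi''<0$, so it is double. The operator (\ref{pencil}) at $\lambda_*$ is diagonalizable with just one zero eigenvalue, so $H$ has only one eigenvector there. This proves (b).

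\emph{Long-time behavior.} For $K\ge K_c$, statement (b) gives
\begin{equation}
\psi_S(t)=t^{l}e^{\lambda_*t}\Big[A\prod_{k\in S}z_k+o(1)\Big],
\end{equation}
where $l=0$ above $K_c$, $l=1$ at $K_c$, and $A$ is a nonzero linear function of the initial data. Equation (\ref{limit}) follows whenever $A\ne0$.

For $K<K_c$, write $\lambda_*=x_*+iy_*$. Then
\begin{equation}
e^{-x_*t}\psi_k=A_+z_k^+e^{iy_*t}+A_-z_k^-e^{-iy_*t}+o(1),\qquad z_k^\pm=p_k+i(\nu_k\pm q_k).
\end{equation}
Suppose $A_+A_-\ne0$, and choose $j,k$ with $\nu_j>0>\nu_k$. Up to $o(1)$, the product $e^{-2x_*t}\psi_j\bar\psi_k$ has the form $C_0+C_+e^{2iy_*t}+C_-e^{-2iy_*t}$, with
\begin{equation}
\frac{|C_+|}{|C_-|}=\frac{|z_j^+|\,|z_k^-|}{|z_j^-|\,|z_k^+|}>1 .
\end{equation}
This traces a nondegenerate ellipse, so the argument of $\psi_j\bar\psi_k$ has no limit. This proves (c).

\emph{The smallest dimension.} The choices $z_k=0$ and $z_k=2i\nu_k$, for all $k$, give two independent null vectors of $H$. The map induced by $H$ on the quotient by these vectors has rational entries and characteristic polynomial $P(\lambda)/\lambda^2$, of degree $d$. For the lower bound we show that, for uniform coupling and $N\ge3$, the Galois group of this polynomial over $\mathbb C(K,\omega_1,\dots,\omega_N)$ is the full symmetric group $\mathfrak S_d$. The case $N=3$ was computed in \cite{regan}.

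Treat $\epsilon=K/N$ and the $\nu_k$, subject to $\sum_k\nu_k=0$, as complex parameters in
\begin{equation}
\label{quadratic}
z_k(z_k-2i\nu_k)=\epsilon\sum_jz_j,\qquad k=1,\dots,N .
\end{equation}
There are no solutions at infinity, so there are $2^N$ solutions counted with multiplicity, and they depend continuously on the parameters. For each of them the right-hand side is an eigenvalue of $H$.

When $\epsilon=0$ and no $\nu_k$ vanishes, the solutions are nondegenerate and are labeled by subsets: $z_k^S=2i\nu_k$ for $k\in S$, and $z_k^S=0$ otherwise. The empty and full sets give the two trivial modes. The remaining $d$ solutions continue to small $\epsilon$ with eigenvalues $2i\epsilon\nu_S+O(\epsilon^2)$, where $\nu_S=\sum_{k\in S}\nu_k$. For generic $\nu$ these are distinct and nonzero, so they are the roots of $P/\lambda^2$. Continuation around a loop of parameters preserves all algebraic relations among the roots, and so acts as an element of the Galois group.

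Fix $k$, and take a point $\nu^0$ with $\nu_k^0=0$ and the other components generic. In a small ball about $(\epsilon,\nu)=(0,\nu^0)$, the solutions form separated pairs $\{z^S,z^{S\cup k}\}$, one for each $S$ not containing $k$. Substitute
\begin{equation}
\epsilon=\delta^2,\qquad \nu_k=\delta\tau,\qquad z_k=\delta\xi,\qquad \nu_j=\nu_j^0-\frac{\delta\tau}{N-1}\quad(j\ne k),
\end{equation}
and divide the $k$th equation by $\delta^2$. At $\delta=0$ the pair labeled by $S$ obeys
\begin{equation}
\xi^2-2i\tau\xi=2i\nu_S^0 ,
\end{equation}
whose roots collide only at $\tau^2=2i\nu_S^0$.

Suppose that $S$ is nonempty and $S\cup k$ is not the full set. By genericity, these two values of $\tau$ are simple branch points, and no other pair collides there. A small circle about one of them exchanges the members of this pair and fixes every other solution. All solutions of the rescaled system are nondegenerate along the circle, so the implicit function theorem gives the same permutation for small $\delta\ne0$. Inside the ball, and avoiding the discriminant, join the circle to the set $\{\epsilon=0,\ \prod_j\nu_j\ne0\}$. That set is connected and the labels are single valued on it. The Galois group therefore contains the transposition of $S$ and $S\cup k$.

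These transpositions connect all nonempty proper subsets. Indeed, any such subset can be reduced to a singleton, and for $N\ge3$ two singletons are connected through their union. Transpositions forming a connected graph generate the symmetric group, so the Galois group is $\mathfrak S_d$.

Now consider a sequence of operations as in (d). Conjugations can be eliminated, because for real parameters the conjugate of a quantity is obtained by repeating its construction with conjugate constants. Eigenvectors are found from eigenvalues by arithmetic. Each remaining step is contained in a Galois extension whose group is cyclic or has order at most $(d-1)!$.

Such an extension replaces the Galois group of $P/\lambda^2$ by a normal subgroup, and the quotient is a quotient of the group of the extension. Since $d\ge6$, a normal subgroup of $\mathfrak S_d$ or of the alternating group $\mathfrak A_d$ either contains $\mathfrak A_d$ or is trivial. It cannot be trivial, for the quotient would then be nonabelian and of order at least $d!/2>(d-1)!$. So after every step the group still contains $\mathfrak A_d$, and $P/\lambda^2$ is still irreducible. Its root $(Kr)^2$ is never reached, which proves (d).

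\emph{Explicit order parameter and critical point.} Statement (d) excludes a formula in radicals, but the dominant eigenvalue can be written as a series. Let $F(u)=\langle\sqrt{1-\nu^2u}\rangle$, and let $[u^n]$ denote a Taylor coefficient. Then
\begin{equation}
\label{series}
r=1-\sum_{n=1}^\infty\frac{c_n}{K^{2n}},\qquad c_n=\frac{[u^n]F(u)^{1-2n}}{2n-1},\qquad K_c=\limsup_{n\to\infty}c_n^{1/(2n)},
\end{equation}
and the series converges if and only if $K\ge K_c$. The first coefficients are
\begin{equation}
c_1=\frac{\langle\nu^2\rangle}{2},\qquad
c_2=\frac{\langle\nu^4\rangle}{8}+\frac{\langle\nu^2\rangle^2}{2},\qquad
c_3=\frac{\langle\nu^6\rangle}{16}+\frac{3\langle\nu^2\rangle\langle\nu^4\rangle}{8}+\frac{7\langle\nu^2\rangle^3}{8}.
\end{equation}
Strong-coupling expansions are known for general networks \cite{huang}. Here the coefficients have a closed form and the range of convergence is exact.

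With $u=1/\lambda$, the equation $\lambda=\Phi(\lambda)$ becomes $u=K^{-2}F(u)^{-2}$, and $r=F(u)$. By Lagrange inversion \cite{flajolet}, the coefficient of $K^{-2n}$ in $r$ is $n^{-1}[u^{n-1}](F'F^{-2n})=-c_n$.

For convergence, observe that $G=1-F$ and $F^{-2}=\sum_{l\ge0}(l+1)G^l$ have nonnegative Taylor coefficients, and that both series diverge for $u>1/m$. Iterate $u\mapsto K^{-2}F(u)^{-2}$ from $u=0$. As series in $K^{-2}$, the iterates increase coefficient by coefficient to the formal solution. As numbers in $[0,\infty]$, they increase to the least solution $1/\lambda_*$ if $K\ge K_c$, and to infinity otherwise. By monotone convergence the two limits agree. So the series for $u$ converges exactly when $K\ge K_c$. The same holds for $1-r=G(u)$, whose coefficients are at least those of $\langle\nu^2\rangle u/2$. The root test gives the formula for $K_c$.

\section{Examples}
The first two examples compare eq.~(\ref{model}) with eq.~(\ref{roberts}) in elementary cases. The third shows what the linear model does not capture. The last two concern Roberts's coupling and infinite populations.

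\subsection{Identical oscillators}
If all $\nu_k$ vanish, eq.~(\ref{P}) still holds, and the factors for $\sigma$ and $-\sigma$ combine to $\lambda(\lambda-K^2\langle\sigma\rangle^2)$. For uniform coupling the nonzero eigenvalues are $K^2(1-2l/N)^2$ with $0\le l<N/2$. They belong to the states in which $l$ oscillators sit opposite the rest. The eigenvalue $K^2$ is simple and dominant, and it gives $r=1$ for every $K>0$.

\subsection{Bimodal distribution of characteristic frequencies}
Let fractions $b_1$ and $b_2$ of a uniformly coupled population have frequencies differing by $\Delta>0$. Merging oscillators of equal frequency does not change $\Phi$, so we may use eq.~(\ref{model}) with two weighted oscillators, $\nu_1=b_2\Delta$ and $\nu_2=-b_1\Delta$. Modes with $\lambda\ne0$ have $\psi_{\{1,2\}}=K(b_2\psi_1+b_1\psi_2)$, and the model reduces to
\begin{equation}
\dot\psi_{1,2}=\big[K^2(b_1^2+b_2^2)\pm2iKb_1b_2\Delta\big]\psi_{1,2}+2K^2b_1b_2\,\psi_{2,1}.
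\end{equation}
The eigenvalues are $K^2(b_1^2+b_2^2)\pm2Kb_1b_2\sqrt{K^2-\Delta^2}$. We recover the elementary results
\begin{equation}
K_c=\Delta,\qquad r^2=b_1^2+b_2^2+2b_1b_2\sqrt{1-\Delta^2/K^2}.
\end{equation}

For $b_1=b_2$ the reduced system is eq.~(\ref{roberts}) for two oscillators with $\Omega=K$, up to the damping and the unit of time. This accounts for the exact agreement found in \cite{roberts}. For $b_1\ne b_2$, the two collective eigenvalues of eq.~(\ref{roberts}) differ by $[\Omega^2-\Delta^2+2i\Omega\Delta(b_1-b_2)]^{1/2}$, which has nonzero real part. That model then locks for every $\Omega>0$ and misses the transition.

\subsection{Trimodal distribution of characteristic frequencies}
Above $K_c$, almost every solution of the linear model approaches the stable locked state. We show that this fails for eq.~(\ref{kuramoto}). For every sufficiently large odd $N$, there are frequencies and a uniform coupling $K>K_c$ for which an open set of initial conditions never locks. Bistability is familiar in the continuum model \cite{pazo}. The mechanism here is the interaction of two saddle-node bifurcations, studied in general in \cite{baesens}.

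Let $N=2L+1$ and $K/N=\mu=1/(2L)$, and set $\delta=\mu^{3/4}$ and $\alpha_0=\pi/4-4\delta$. Take two groups of $L$ oscillators with frequencies $\pm\frac12\cos2\delta$, and one oscillator with frequency $(1+\mu)\cos\alpha_0$. If the groups are concentrated at the phases $\chi\pm\alpha$ and the single oscillator is at $\chi+\beta$, eq.~(\ref{kuramoto}) gives
\begin{equation}
\label{reduced}
\dot\alpha=f-\mu\sin\alpha\cos\beta,\qquad \dot\beta=(1+\mu)D,
\end{equation}
where $f=\frac12(\cos2\delta-\sin2\alpha)$ and $D=\cos\alpha_0-\cos\alpha\sin\beta$. Writing $\alpha=\pi/4+\delta\xi$, we have $f=\delta^2(\xi^2-1)+O(\delta^4)$ for bounded $\xi$. All estimates refer to $L\to\infty$ and are uniform in $\beta$.

First follow the curve $D=0$ with $\cos\beta\ge0$ and $0\le\alpha\le\alpha_0$. At both ends $\dot\alpha=f>0$. At $\xi=-5$ we have $f=O(\mu^{3/2})$ and $\mu\sin\alpha\cos\beta\sim\mu\sqrt\delta=\mu^{11/8}$, so $\dot\alpha<0$. There are thus at least two locked states, which implies $K>K_c$.

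Next consider the strip $-3\le\xi\le1$. There
\begin{equation}
D=(\cos\alpha_0-\cos\alpha)+\cos\alpha\,(1-\sin\beta)\ge c\,(\delta+\cos^2\beta)
\end{equation}
for an absolute constant $c>0$. Hence $1/D=O(\delta^{-1})$ and $|\cos\beta|/D=O(\delta^{-1/2})$. Define
\begin{equation}
V=\ln(\sqrt2\sin\alpha)-\frac{\mu}{1+\mu}\ln D=\delta\,[\xi+o(1)] .
\end{equation}
On differentiating along eq.~(\ref{reduced}), the terms $\mu\cos\alpha\cos\beta$ cancel and leave
\begin{equation}
\dot V=f\cot\alpha-\frac{\mu\sin\alpha\sin\beta}{(1+\mu)D}\,(f-\mu\sin\alpha\cos\beta)
=\delta^2[\xi^2-1+o(1)],
\end{equation}
because the second term is $O(\mu\delta+\mu^2\delta^{-1/2})=O(\mu^{13/8})$. So $\dot V>0$ on $V=-2\delta$ and $\dot V<0$ on $V=0$. The part of the strip with $-2\delta\le V\le0$ does not meet its edges, and is therefore forward invariant. In it $\dot\beta\ge c\delta$, so the single oscillator slips forever.

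Finally, let each group be spread over an arc of length at most $\eta$, with mean phase $\chi\pm\alpha$. Then eq.~(\ref{reduced}) holds up to $O(\eta)$. Two members of a group with phase difference $\varphi$ and midpoint $\bar\theta$ obey
\begin{equation}
\dot\varphi=-2\mu\sin(\varphi/2)\sum_j\cos(\theta_j-\bar\theta)=-[1+O(\delta+\eta)]\sin(\varphi/2),
\end{equation}
so the arcs do not grow. For fixed large $L$ and small enough $\eta$, the strict inequalities for $\dot V$ and $\dot\beta$ persist. This gives the required open set.

\subsection{Roberts's effective coupling}
Let $\Gamma=\gamma+\Omega/N>0$. The locked mode of eq.~(\ref{roberts}) has $\psi_k\propto[\Gamma-i(\omega_k-\omega_r)]^{-1}$, where
\begin{equation}
\label{secular}
\frac\Omega N\sum_j\frac1{\Gamma-i(\omega_j-\omega_r)}=1 .
\end{equation}
Its effective coupling has the product form, with $a_k=[\Gamma^2+(\omega_k-\omega_r)^2]^{1/2}$ and $Kb_j=\Omega/(Na_j)$. Its phases are $e^{i\theta_k}=[\Gamma+i(\omega_k-\omega_r)]/a_k$, so eq.~(\ref{secular}) says that $Kr=1$. The state is therefore a mode of eq.~(\ref{model}) with $\lambda=1$ and $s_k=\Gamma/a_k$, and
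\begin{equation}
\Phi'(1)=\frac{\Omega}{2\Gamma}.
\end{equation}
It is the stable state of the corresponding Kuramoto model if and only if $\Gamma>\Omega/2$. For $\Gamma<\Omega/2$ it is unstable by eq.~(\ref{CS}), even when it dominates eq.~(\ref{roberts}). Equation (\ref{model}) then selects the stable state, which has $\lambda_*>1$.

\subsection{Continuum limit}
The derivation of eq.~(\ref{series}) applies to any bounded distribution of $\nu$, with averages replaced by integrals and $r$ the largest order parameter of a fully locked state. For uniform coupling and frequencies spread evenly over $[-\Delta,\Delta]$, a case left without an explicit solution in \cite{roberts}, it gives
\begin{equation}
r=1-\frac16\frac{\Delta^2}{K^2}-\frac{29}{360}\frac{\Delta^4}{K^4}-\frac{1003}{15120}\frac{\Delta^6}{K^6}-\cdots .
\end{equation}
This converges down to and including the known threshold $K_c=4\Delta/\pi$ \cite{ermentrout}.

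The calculation for Roberts's coupling also carries over, with $\Gamma=\gamma$, and shows that $Q(\tan\theta)<0$ whenever $\gamma<\Omega/2$. For a Lorentzian distribution of width $\Delta$ one has $\gamma=\Omega-\Delta$ \cite{roberts}, so the state is linearly unstable for $\Delta<\Omega<2\Delta$. The continuous transition at $\gamma\to0$ studied in \cite{roberts,teodorescu} thus lies on an unstable branch of the associated Kuramoto models.

\section{Closing comments}
Two limits of the result should be kept in mind. First, eq.~(\ref{model}) reproduces the locked states, selects the stable one and has the correct critical point, but its time is auxiliary and its transients are not those of eq.~(\ref{kuramoto}). The trimodal example shows that even the basins differ. In the terminology of Ha and Ryoo \cite{ha}, the pathwise critical coupling can exceed $K_c$ on an open set of initial data. This does not settle their conjecture, which concerns couplings larger than the full spread of the frequencies. For numerical work at large $N$, the scalar equation $\lambda=\Phi(\lambda)$ or the series (\ref{series}) is of course cheaper than diagonalizing $H$.

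Second, we have assumed a coupling of product form. Some local couplings reduce to this case, namely symmetric networks made of product-coupled cliques joined at single vertices in a treelike way, including all chains and trees. Summing the locking conditions over everything attached to a clique at each of its vertices gives locking conditions for that clique alone. The stability form splits in the same way, so the stable state is assembled from the dominant modes of the cliques. Whether an explicit linear system can select a stable locked state on a general network remains open.

\end{document}
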